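\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}

\title{Optimal Coresets for Clustering in $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

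\begin{document}
\maketitle

\begin{abstract}
A coreset is a small weighted subset of the input that approximates the cost of every clustering.
In Euclidean space its size can be made independent of the dimension,
but, as far as we know, no such bound was available in $\ell_p$ for $p>2$,
and the optimal size was not fully determined even for $p=2$.
We settle both problems up to polylogarithmic factors.
For all $1\le z\le p<\infty$ and $q=\max\{p,2\}$,
the optimal size of an $\eps$-coreset for $(k,z)$-clustering in $\ell_p$ is
\[
  \tilde\Theta\Big(k\eps^{-q}+\min\big\{k\eps^{-q-z},\;k^{2-2/(q+z)}\eps^{-2}\big\}\Big).
\]
This covers $k$-median in every $\ell_p$, $p<\infty$, and $k$-means whenever $p\ge2$.
The upper bound adapts the method of Krauthgamer and Petruschka [SoCG 2025],
which passes to pieces of bounded diameter and moves each piece to Hilbert space by a Mazur map.
\end{abstract}

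\section{Introduction}

Replacing a large dataset by a small summary is a basic step in algorithms for clustering,
especially in streaming and distributed models.
The most studied summaries are coresets, see e.g.~\cite{HM04,Chen09,LS10,FL11,CSS21}.
They are usually defined for \emph{$(k,z)$-clustering},
which asks for a set $C$ of at most $k$ centers that minimizes
\[
  \cost(P,C):=\sum_{x\in P}\dist(x,C)^z .
\]
The case $z=1$ is $k$-median, and the case $z=2$ is $k$-means.

\begin{definition}[Coreset~\cite{HM04}]
Let $P\subset\ell_p$ be finite.
A weight function $w:P\to\RR_{\ge0}$ is an \emph{$\eps$-coreset} of $P$ for $(k,z)$-clustering
if for every nonempty $C\subset\ell_p$ with $|C|\le k$,
\[
  \Big|\sum_{x\in P}w(x)\dist(x,C)^z-\cost(P,C)\Big|\le\eps\cdot\cost(P,C).
\]
Its \emph{size} is the number of points with nonzero weight.
\end{definition}

Let $s^*_{p,z}(k,\eps)$ denote the least $s$ such that
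every finite $P\subset\ell_p$ has an $\eps$-coreset of size at most $s$.
Neither $|P|$ nor the dimension is restricted here, so it is not obvious that this number is finite.
For $p=\infty$ it is not, because $n$-point metrics may require size $\Omega(k\eps^{-2}\log n)$~\cite{CLSS22}.
To state the bounds for finite $p$, we write
\[
  B_{q,z}(k,\eps):=\min\big\{k\eps^{-q-z},\;k^{2-2/(q+z)}\eps^{-2}\big\}.
\]

In Euclidean space, bounds that do not depend on the dimension were found in~\cite{FSS13,SW18,HV20},
and later improved to $s^*_{2,z}=\tO(B_{2,z})$~\cite{CLSS22,CLSSS22,HLW24}.%
\footnote{We regard $p$ and $z$ as fixed.
The constants in $O(\cdot)$, $\Omega(\cdot)$, $\lesssim$ and $\gtrsim$ may depend on them,
and a tilde hides factors polylogarithmic in $k/\eps$.}
The known lower bounds are $\Omega(k\eps^{-2})$~\cite{CLSS22},
and $\Omega(k\eps^{-2-z})$ provided that $k\gtrsim\eps^{-2-z}$~\cite{HLW24}.
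For smaller $k$ they leave a polynomial gap.
For example, for $k$-means with $\eps=k^{-1/2}$ they place the answer between $k^2$ and $k^{5/2}$.

For $1\le p<2$, the function $\|x-y\|_p^{p/2}$ is a Hilbertian metric,
so one can use the Euclidean results with exponent $2z/p$ in place of $z$~\cite{HV20}.
For $p>2$ no power of the metric is Hilbertian,
and all the upper bounds that we know of grow with the dimension or with the number of points.
For instance, the bound of~\cite{CSS21} for doubling metrics gives $\tO(kd\eps^{-2})$ in $\ell_p^d$ when $z\le2$.

\begin{question}\label{q:main}
Is $s^*_{p,z}(k,\eps)$ finite for $2<p<\infty$?
More precisely, how does it grow with $k$ and $1/\eps$, for each $1\le p<\infty$?
\end{question}

We answer the first part positively for all $z$,
and the second part, up to polylogarithmic factors, for all $z\le p$.
Table~\ref{tab:bounds} compares the results in the case of $k$-median.

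\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Space & Previous upper bound & Reference & Tight bound (Theorem~\ref{thm:main})\\
\hline\hline
$\ell_p$, $1\le p<2$ & $\min\{k\eps^{-2-2/p},k^{1+1/(p+1)}\eps^{-2}\}$ & \cite{HV20,HLW24}
  & $\min\{k\eps^{-3},k^{4/3}\eps^{-2}\}$\\ \hline
$\ell_2$ & $\min\{k\eps^{-3},k^{4/3}\eps^{-2}\}$ & \cite{CLSS22,CLSSS22}
  & $\min\{k\eps^{-3},k^{4/3}\eps^{-2}\}$\\ \hline
$\ell_p$, $2<p<\infty$ & $kd\eps^{-2}$ in dimension $d$ & \cite{CSS21}
  & $k\eps^{-p}+\min\{k\eps^{-p-1},k^{2-2/(p+1)}\eps^{-2}\}$\\ \hline
\end{tabular}
\caption{Coreset size for $k$-median, ignoring polylogarithmic factors.
In all three rows the previous lower bounds were $k\eps^{-2}$,
and $k\eps^{-3}$ when $k\gtrsim\eps^{-3}$~\cite{CLSS22,HLW24}.}
\label{tab:bounds}
\end{table}

\subsection{Our Results}

Throughout the paper, $q:=\max\{p,2\}$, the integer $k\ge1$ is arbitrary,
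and $\eps>0$ is smaller than a constant that depends on $p$ and $z$.

\begin{theorem}\label{thm:main}
Let $1\le z\le p<\infty$.
Then $s^*_{p,z}(k,\eps)=\tilde\Theta\big(k\eps^{-q}+B_{q,z}(k,\eps)\big)$.
\end{theorem}

This is a combination of Theorems~\ref{thm:upper} and~\ref{thm:lower} below, which hold for all $z$.

\begin{theorem}\label{thm:upper}
Let $p,z\in[1,\infty)$.
Every finite $P\subset\ell_p$ has an $\eps$-coreset for $(k,z)$-clustering of size
$\tO\big(k\eps^{-q-\max\{0,z-p\}}+B_{q,z}(k,\eps)\big)$.
\end{theorem}

The proof appears in Section~\ref{sec:upper}.
The coreset is obtained by standard importance sampling, and the new part is its analysis.
Here we build on an idea that Krauthgamer and Petruschka~\cite{KP25} used
for a different task, Lipschitz decomposition of finite subsets of $\ell_p$.
They first cut the input into pieces of bounded diameter by a method that works in every metric space,
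then send each piece to $\ell_2$ by a Mazur map, and finally pull back a Euclidean solution.
We take the same three steps, and what we pull back is a bound on covering numbers.
The Mazur map distorts distances far too much for a $1\pm\eps$ guarantee.
We therefore apply a map of this kind only to the centers, and represent the data points by linear functionals.

\subparagraph*{Lower Bounds.}
In Section~\ref{sec:lower} we show that the terms $k\eps^{-q}$ and $B_{q,z}$ are both necessary.

\begin{theorem}\label{thm:lower}
Let $p,z\in[1,\infty)$.
Then $s^*_{p,z}(k,\eps)=\Omega\big(k\eps^{-q}+B_{q,z}(k,\eps)/\log^{O(1)}(1/\eps)\big)$.
This holds even if negative weights are allowed.
\end{theorem}

\subparagraph*{Euclidean Space.}
For $p=2$, Theorem~\ref{thm:lower} removes the restriction on $k$ from the lower bound of Huang, Li and Wu~\cite{HLW24}.
Together with the upper bounds of~\cite{CLSS22,HLW24}, it closes the Euclidean gap for every $z$.

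\begin{corollary}
For every $z\ge1$, we have $s^*_{2,z}(k,\eps)=\tilde\Theta(B_{2,z}(k,\eps))$.
In particular, the optimal size for Euclidean $k$-means is
$\tilde\Theta(\min\{k\eps^{-4},k^{3/2}\eps^{-2}\})$.
\end{corollary}

\subparagraph*{$k$-Median for $p<2$.}
Theorem~\ref{thm:main} also shows that the reduction to Hilbert space is lossy.
In $\ell_1$, for example, that reduction turns $k$-median into $k$-means
and gives size $\tO(\min\{k\eps^{-4},k^{3/2}\eps^{-2}\})$,
whereas the correct bound is the same as for Euclidean $k$-median.

\subsection{Related Work}

Mazur maps were used for nearest neighbor search by Naor and Rabani~\cite{NR06} and by Bartal and Gottlieb~\cite{BG19}.
The decomposition method of~\cite{KP25} was subsequently sharpened by recursion,
with applications to embeddings, Lipschitz extension and nearest neighbor search~\cite{KPS25,NR26a,KP26}.
These results lose constant or larger factors in distances, which a coreset cannot afford.
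Several Euclidean coreset proofs rely on terminal dimension reduction~\cite{NN19},
but for $p>2$ even ordinary reduction to $O(\log n)$ dimensions is impossible~\cite{NR26b}.

Our sampling scheme and the outline of its analysis come from the coreset literature.
Sampling relative to a rough solution goes back to~\cite{Chen09,LS10,FL11},
and grouping clusters of similar cost to~\cite{CSS21}.
Chaining, with clusters classified by their distance to the centers,
is used in~\cite{CLSS22,CLSSS22,HLW24,BCPSS24}.
The sources of the lower bound are discussed in Section~\ref{sec:lower}.

\section{Coresets in $\ell_p$}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}.
We first show (in Section~\ref{sec:describe}) that the distances from one center to a given set of points
can be approximately described with few bits, regardless of the dimension.
We then use this (in Section~\ref{sec:sampling}) to analyze importance sampling.
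We write $\|\cdot\|$ for the $\ell_p$ norm and $|\cdot|$ for a Hilbert norm.

\subsection{Describing a Center}\label{sec:describe}

We say that a family of vectors is \emph{described by $H$ bits with error $\delta$}
if there are at most $2^H$ vectors such that each member of the family
is within $\delta$, in every coordinate, of one of them.
It helps to think of a decoder who knows the data points but not the center.

Let us start with the intuition.
In Hilbert space, the inner products of an unknown unit vector with $N$ known unit vectors
are described by $O(\eta^{-2}\log N)$ bits with error $\eta$.
In $\ell_p$, as long as all points lie in a unit ball, we can write $\|x-c\|^p$, up to error $\eta$,
as an inner product between a vector that depends on $x$ and a Mazur-type image of $c$.
The first vector has length about $\eta^{1-q/2}$, which leads to $O(\eta^{-q}\log N)$ bits.
To remove the assumption of a unit ball, we localize around the data point nearest to $c$,
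and observe that only logarithmically many radii matter.

The Euclidean ingredient is well known, see e.g.~\cite{Zha02}. We include its short proof.

\begin{lemma}\label{lem:euclid}
Let $\phi_1,\dots,\phi_N$ be vectors in a Hilbert space with $|\phi_i|^2\le H$.
The vectors $(\langle\phi_i,y\rangle)_{i\le N}$, for $|y|\le1$,
are described by $H\log_2(2N+1)$ bits with error $1$.
\end{lemma}

\begin{proof}
Start from $y'=0$.
While some $i$ has $|\langle\phi_i,y-y'\rangle|>1$, add $\pm\phi_i/H$ to $y'$, with the sign of this inner product.
Each step decreases $|y-y'|^2$ by more than $2/H-1/H$, so there are at most $H$ steps.
The final $y'$ thus takes at most $(2N+1)^H$ values.
\end{proof}

The next lemma is our substitute for the Mazur map.
It is important that the length of $\Phi$ decreases with $\|x-a\|$.

\begin{lemma}\label{lem:mazur}
There is a map $\Psi$ from the unit ball of $\ell_p$ to the unit ball of a Hilbert space with the following property.
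For every $x,a\in\ell_p$ of norm at most $2$ and every $\eta>0$,
there is a vector $\Phi$ with $|\Phi|^2\lesssim\eta^{2-q}\|x-a\|^p$, such that for all $\|c\|\le1$,
\[
  \Big|\big(\|x-c\|^p-\|a-c\|^p\big)-\big(\|x\|^p-\|a\|^p\big)-\langle\Phi,\Psi(c)\rangle\Big|\le\eta .
\]
\end{lemma}

\begin{proof}
For $p\le2$, Schoenberg's theorem~\cite{Sch38} provides a map $\Psi$ from $\ell_p$ to Hilbert space
with $\Psi(0)=0$ and $|\Psi(x)-\Psi(y)|^2=\|x-y\|^p$.
Then $\Phi=2(\Psi(a)-\Psi(x))$ works with no error.

Now let $p>2$. Define $\Psi(c)\in L_2(\mathbb{N}\times\RR)$ by
\[
  \Psi(c)(i,\tau):=\sqrt p\,\sign(\tau)\,|\tau|^{(p-1)/2}\cdot\one[\tau\text{ lies between $0$ and }c_i],
\]
so that $|\Psi(c)|^2=\|c\|^p$.
(This is the Mazur map $c_i\mapsto\sign(c_i)|c_i|^p$ into $\ell_1$,
followed by the usual embedding of the square root of $\ell_1$ into $L_2$.)
We may assume that $\delta:=\|x-a\|>0$. Put
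\[
  f_i(\tau):=|x_i-\tau|^p-|a_i-\tau|^p,
  \qquad
  b_i:=|x_i|+|a_i|+|x_i-a_i|/\delta .
\]
Then $\|b\|\le5$, and the quantity to be approximated by $\langle\Phi,\Psi(c)\rangle$
is $\sum_i\int_0^{c_i}f_i'(\tau)\,d\tau$.
By the mean value theorem,
\begin{equation}\label{eq:deriv}
  |f_i'(\tau)|\le p(p-1)\,\delta\,b_i\,(b_i+|\tau|)^{p-2}.
\end{equation}
For $\theta\in(0,1]$ to be chosen shortly, let
\[
  \Phi(i,\tau):=p^{-1/2}f_i'(\tau)\,|\tau|^{-(p-1)/2}\cdot\one\big[\theta b_i<|\tau|<b_i/\theta\big].
\]
Thus $\langle\Phi,\Psi(c)\rangle$ is the same sum of integrals, restricted to $\theta b_i<|\tau|<b_i/\theta$.
By~\eqref{eq:deriv}, the range $|\tau|\le\theta b_i$ contributes $O(\delta\theta b_i^p)$ to the $i$-th integral.
The range $|\tau|\ge b_i/\theta$ is reached only if $b_i\le\theta|c_i|$, and then it contributes $O(\delta\theta|c_i|^p)$.
The total error is therefore at most $c_0\delta\theta$ for a constant $c_0$,
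and we choose $\theta:=\min\{1,\eta/(c_0\delta)\}$.
If $\theta=1$ then $\Phi=0$. Otherwise, using~\eqref{eq:deriv} again,
\[
  |\Phi|^2\lesssim\delta^2\sum_{i:\,b_i>0}\Big(b_i^{2p-2}\int_{\theta b_i}^\infty\tau^{1-p}d\tau
  +b_i^2\int_0^{b_i/\theta}\tau^{p-3}d\tau\Big)
  \lesssim\delta^2\theta^{2-p}\|b\|^p\lesssim\eta^{2-p}\delta^p. \qedhere
\]
\end{proof}

We now combine the two lemmas with localization.
In our application, the anchors below will be the centers of a rough clustering.

\begin{proposition}\label{prop:center}
Let $X$ be a list of $N$ points in $\ell_p$.
Suppose that each $x\in X$ has a scale $s(x)>0$ and an anchor $a(x)\in\ell_p$ with $\|x-a(x)\|\le s(x)$,
and that there are at most $\kappa$ distinct anchors.
Let $1\le t\le u$ and $L:=\log(4Nu)$. Then the vectors
\[
  \Big(\min\big\{\|x-c\|/s(x),\,4t\big\}\Big)_{x\in X},\qquad c\in\ell_p,
\]
are described by $O\big(L^2\min\{u^q,\;\kappa+u^qt^{-p}\}\big)$ bits with error $O(t/u)$.
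\end{proposition}

\begin{proof}
Put $e(x):=t\,s(x)/u$. Our task is to estimate $\min\{\|x-c\|,4u\,e(x)\}$ within $O(e(x))$.
If $c\in X$ we simply name it, so assume that $c\notin X$.

\emph{Step 1: Localization.}
Let $o$ be a point of $X$ nearest to $c$, and let $R_0$ be the power of two with $R_0/2<\|c-o\|\le R_0$.
For $x\in X$, let $R(x)$ be the least power of two that is at least $\max\{R_0,\|x-o\|\}$.
Since $\|x-c\|\ge\|c-o\|$ and hence $\|x-o\|\le2\|x-c\|$, we have
\begin{equation}\label{eq:radius}
  R(x)/4\le\|x-c\|\le2R(x).
\end{equation}
We distinguish three kinds of points.
\begin{enumerate}
\item[(i)] If $e(x)\ge R_0$, then $\|x-o\|$ estimates $\|x-c\|$ within $e(x)$.
\item[(ii)] If $e(x)<R_0$ and $R(x)\ge16u\,e(x)$, then by~\eqref{eq:radius} the desired minimum is $4u\,e(x)$.
\item[(iii)] Every other point satisfies $e(x)<R_0\le R(x)<16u\,e(x)<16uR_0$.
\end{enumerate}
If no point is of kind (iii), it suffices to specify $o$ and the set of points of kind (i),
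which is one of at most $N+1$ sets.
Otherwise, $R_0$ is a power of two in $(e(x),16u\,e(x))$ for some $x\in X$, which leaves $O(NL)$ options.
We specify $o$ and $R_0$ using $O(L)$ bits, and they determine the kind of each $x$ and the radius $R(x)$.
On points of kind (iii) this radius takes $O(L)$ values, and we handle each value $R$ separately.

\emph{Step 2: Mapping to Hilbert space.}
Fix $R$, and let $X_R$ be the points of kind (iii) with $R(x)=R$.
Translate and rescale everything, including $s$ and $e$, so that $o=0$ and $R=1$.
Now $\|c\|\le1$, and all $x\in X_R$ satisfy
\[
  \|x\|\le1,\qquad \tfrac14\le\|x-c\|\le2,\qquad e(x)>\tfrac1{16u}.
\]
The $p$-th root is $O(1)$-Lipschitz on $[4^{-p},2^p]$, so it is enough to estimate $\|x-c\|^p$ within $O(e(x))$.
Suppose that we fix for each $x\in X_R$ a reference point $a'(x)$ of norm at most $2$.
Let $\Phi_x$ be given by Lemma~\ref{lem:mazur} for $x$, $a'(x)$ and $\eta=e(x)$.
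The vectors $\Phi_x/e(x)$ have squared length $O(H)$, where
\[
  H:=\max_{x\in X_R}\|x-a'(x)\|^p\,e(x)^{-q}.
\]

\emph{Step 3: Pulling back.}
Apply Lemma~\ref{lem:euclid} to these vectors and to $y=\Psi(c)$.
With $O(HL)$ bits it yields all the differences $\|x-c\|^p-\|a'(x)-c\|^p$, each within $2e(x)$.
Another $O(L)$ bits per distinct reference point specify the numbers $\|a'(x)-c\|^p\in[0,3^p]$ within $1/(16u)$.

There are two ways to choose the reference points.
The choice $a'(x)=0$ uses one reference point and gives $H\lesssim u^q$.
Alternatively, let $a'(x)=a(x)$ if $s(x)\le1$, and $a'(x)=0$ otherwise.
This uses at most $\kappa+1$ reference points, all of norm at most $2$.
If $s(x)>1$, the term of $x$ in $H$ is at most $(u/t)^q\le u^qt^{-p}$.
If $s(x)\le1$, then since $t\,s(x)=u\,e(x)>1/16$, that term is at most
\[
  s(x)^p\big(t\,s(x)/u\big)^{-q}=u^qt^{-p}\big(t\,s(x)\big)^{p-q}\le16^{q-p}\,u^qt^{-p}.
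\]
Taking the better choice and summing over the $O(L)$ values of $R$ proves the proposition.
\end{proof}

\subsection{Importance Sampling}\label{sec:sampling}

We need two standard facts, see e.g.~\cite{BLM13}.
Below, $\sigma_i$ are independent uniform signs.
The first fact is \emph{symmetrization}: for independent random variables $Y_i$ and a family of bounded functions $f$,
\[
  \EE\sup_f\Big|\sum_i\big(f(Y_i)-\EE f(Y_i)\big)\Big|\le2\,\EE\sup_f\Big|\sum_i\sigma_if(Y_i)\Big|.
\]
The second is the \emph{maximal inequality}: if $V$ is a set of at most $2^H$ vectors,
each of Euclidean length at most $\lambda$, and $H\ge1$,
then $\EE\max_{v\in V}|\langle\sigma,v\rangle|\lesssim\lambda\sqrt H$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set $L:=\log(k/\eps)$ and
\[
  N:=\big\lceil k\eps^{-q-\max\{0,z-p\}}+B_{q,z}(k,\eps)\big\rceil .
\]
We will obtain size $O(NL)$ and relative error $O(\eps L^5)$.
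The theorem then follows by decreasing $\eps$ by a polylogarithmic factor.
The coreset is built as follows.
\begin{enumerate}
\item Take $A=\{a_1,\dots,a_m\}\subseteq P$ with $m=O(k)$,
  whose cost $\beta:=\cost(P,A)$ is within a constant factor of the optimum for $k$ centers.
  (The best $k$ points of $P$ are within factor $2^z$.)
  Let $P_j$ be the cluster of $a_j$. Write $n_j:=|P_j|$, and $r(x):=\|x-a_j\|$ for $x\in P_j$,
  and $\beta_j:=\sum_{x\in P_j}r(x)^z$.
\item Call $P_j$ \emph{light} if $\beta_j\le\eps^z\beta/m$.
  Replace each light cluster by the point $a_j$ with weight $n_j$.
\item Divide the other clusters into $O(L)$ \emph{groups},
  each consisting of the clusters with $b\le\beta_j<2b$ for some power of two $b$.
  For these clusters, define $\rho_j:=(\beta_j/n_j)^{1/z}$ and $s(x):=(r(x)^z+\rho_j^z)^{1/z}$ for $x\in P_j$.
\item In a group of $m'$ clusters, draw $\nu:=\lceil N/m'\rceil$ independent samples $x_{j1},\dots,x_{j\nu}$ from each cluster $P_j$.
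  A sample equals $x$ with probability $s(x)^z/(2\beta_j)$, and then it adds $2\beta_j/(\nu s(x)^z)$ to the weight of $x$.
\end{enumerate}
The size is $O(NL)$, as required.

For a set $C$ of at most $k$ centers and $x\in P_j$, define
\[
  D_j:=\dist(a_j,C),\qquad g_C(x):=\dist(x,C)^z-D_j^z,\qquad \Lambda_j(C):=\beta_j+n_jD_j^z .
\]
The triangle inequality and the choice of $A$ give
\begin{equation}\label{eq:basic}
  |g_C(x)|\le z\,r(x)\big(r(x)+D_j\big)^{z-1},
  \qquad
  \sum_j\Lambda_j(C)\lesssim\cost(P,C).
\end{equation}
Since $r(r+D)^{z-1}\le\eps(r+D)^z+\eps^{1-z}r^z$, the light clusters cause a total error of
$O(\eps\sum_j\Lambda_j(C)+\eps\beta)=O(\eps)\cost(P,C)$.

Now fix a group, and from here on let $j$ range over its $m'$ clusters.
Let $Z$ be the supremum, over $C$, of the error in the cost of this group divided by $\sum_j\Lambda_j(C)$.
We claim that $\EE Z\lesssim\eps L^4$.
Summing over the groups and using Markov's inequality and~\eqref{eq:basic} will then finish the proof.
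We write $\dist(x,C)^z=D_j^z+g_C(x)$ and treat the two terms separately.

\emph{The term $D_j^z$.}
The total weight $W_j$ placed on $P_j$ has mean $n_j$,
and is a sum of $\nu$ independent variables with values in $[0,2n_j/\nu]$.
As $\nu\gtrsim\eps^{-2}$, Hoeffding's inequality gives $\EE\max_j|W_j/n_j-1|\lesssim\eps\sqrt L$.
This maximum bounds the contribution of the first term to $Z$.

\emph{The term $g_C$.}
Put $t_j:=1+D_j/\rho_j$, and $\gamma_j:=\beta_j/b\in[1,2)$, and $h_C(x):=g_C(x)/s(x)^z$.
Then $\Lambda_j(C)\gtrsim b\,t_j^z$.
Since $s(x)\ge\max\{r(x),\rho_j\}$, the first inequality in~\eqref{eq:basic} gives
\begin{equation}\label{eq:hbound}
  |h_C(x)|\le z\,t_j^{z-1}\qquad\text{for }x\in P_j.
\end{equation}
The samples estimate $\sum_j\sum_{x\in P_j}g_C(x)$ without bias.
By symmetrization, the expected contribution of this term to $Z$ is at most a constant times
\begin{equation}\label{eq:process}
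  \EE\sup_C\frac{\big|\sum_{j,i}\sigma_{ji}\gamma_jh_C(x_{ji})\big|}{\nu\sum_jt_j^z}.
\end{equation}
We fix the samples and take the expectation over the signs only.

By~\eqref{eq:hbound}, the clusters with $t_j\ge1/\eps$ contribute $O(\eps)$ to the ratio in~\eqref{eq:process}.
We split the rest by scale.
For a power of two $t\in[1,1/\eps)$, let $U$ be the set of remaining $j$ with $t\le t_j<2t$.
If $U\ne\emptyset$, let $\kappa$ be the power of two with $\kappa/2<|U|\le\kappa$.
There are $O(L^2)$ possible pairs $(t,\kappa)$.
Fix one of them, and consider all $C$ that give rise to it.
For each such $C$, let $h$ be the vector that equals $h_C$ on the samples from clusters in $U$, and is zero on the other samples.
The denominator in~\eqref{eq:process} is $\Omega(\nu\max\{m',\kappa t^z\})$, so it suffices to prove that
\begin{equation}\label{eq:goal}
  \frac{\EE\sup_h\big|\sum_{j,i}\sigma_{ji}\gamma_jh_{ji}\big|}{\nu\max\{m',\kappa t^z\}}\lesssim\eps L^2 .
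\end{equation}

\emph{Describing $h$.}
Let $t\le u\le2/\eps$. We first specify $U$, using $O(\kappa L)$ bits.
Next, we describe each of the $k$ centers by Proposition~\ref{prop:center},
applied to the samples from clusters in $U$, with scales $s(x)$ and anchors $a_j$.
These samples satisfy $\dist(x,C)\le r(x)+D_j\le3t\,s(x)$, so the truncation at $4t$ does not affect $\dist(x,C)/s(x)$,
and we learn this ratio within $O(t/u)$.
Finally, for each $j\in U$ we specify $D_j\in[0,2t\rho_j)$ within $t\rho_j/u$, using $O(L)$ bits.
This gives the ratio $D_j/s(x)$ within $t/u$.
Both ratios are $O(t)$, and $h_C(x)$ is the difference of their $z$-th powers.
We thus obtain an approximation $h^{(u)}$ of $h$ with error $O(t^z/u)$, which also vanishes outside the clusters in $U$.
As $\kappa\lesssim k$, the number of bits is at most
\begin{equation}\label{eq:bits}
  H(u):=O\big(kL^2\min\{u^q,\;\kappa+u^qt^{-p}\}\big).
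\end{equation}
For $u=t$ we take $h^{(t)}:=0$ instead, which has the same order of error by~\eqref{eq:hbound}.

\emph{Chaining.}
Let $u^*$ be the power of two in $[1/\eps,2/\eps)$, and write
\[
  h=\big(h-h^{(u^*)}\big)+\sum_{u=2t,4t,\dots,u^*}\big(h^{(u)}-h^{(u/2)}\big).
\]
The first term has $\ell_1$ norm $O(\eps t^z\kappa\nu)$, so it contributes $O(\eps)$ to~\eqref{eq:goal}.
The difference $h^{(u)}-h^{(u/2)}$ has Euclidean length $O(t^z\sqrt{\kappa\nu}/u)$ and takes at most $2^{2H(u)}$ values.
By the maximal inequality, its contribution $Q_u$ to~\eqref{eq:goal} satisfies
\[
  Q_u^2\lesssim\frac{H(u)}{u^2\nu}\cdot\frac{\kappa t^{2z}}{\max\{m',\kappa t^z\}^2}
  \le\frac{H(u)}{u^2\nu}\min\Big\{\frac{t^z}{m'},\frac1\kappa\Big\}
  \lesssim\frac{H(u)}{u^2N}\min\Big\{t^z,\frac k\kappa\Big\},
\]
where we used $\nu m'\ge N$ and $m'\lesssim k$.
Substituting the two bounds in~\eqref{eq:bits} and recalling that $t\le u$, we get
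\[
  Q_u^2\lesssim\frac{kL^2}{N}\Big(\min\big\{u^{q+z-2},\,ku^{-2}\big\}+t^{z-p}u^{q-2}\Big).
\]
The minimum is $O(\eps^{2-q-z})$ because $u\le2/\eps$.
It is also at most $k^{1-2/(q+z)}$, as seen by comparing $u$ with $k^{1/(q+z)}$.
Hence it is $O(\eps^2B_{q,z}/k)$.
The last term is $O(\eps^{2-q-\max\{0,z-p\}})$.
By the choice of $N$, we conclude that $Q_u\lesssim\eps L$.
There are $O(L)$ values of $u$, so~\eqref{eq:goal} holds, and the proof is complete.
\end{proof}

\begin{remark}
The construction is efficient.
A set $A$ as in step~1 is found with constant probability by $O(k)$ rounds of $D^z$-sampling~\cite{Wei16}.
The dominant cost of the whole construction is then $O(k|P|)$ distance computations.
The map $\Psi$ is used only in the analysis.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}.
We give one instance for the term $k\eps^{-q}$ (in Section~\ref{sec:lb1})
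and another for the term $B_{q,z}$ (in Section~\ref{sec:lb2}).
Both lie in $\ell_q$, and $\|\cdot\|$ now denotes the $\ell_q$ norm.
This suffices also for $p<2$, because each argument involves finitely many points and centers,
and every finite subset of $\ell_2$ embeds isometrically in $L_p$ and hence in $\ell_p$~\cite{Ball90}.

Given an $\eps$-coreset $w$, possibly with negative weights, write $\xi(x):=w(x)-1$.
Call $x$ \emph{missing} if $w(x)=0$, in which case $\xi(x)=-1$.
Subtracting the guarantees for two sets of centers $C$ and $C'$ gives
\begin{equation}\label{eq:two}
  \Big|\sum_{x\in P}\xi(x)\big(\dist(x,C)^z-\dist(x,C')^z\big)\Big|\le\eps\big(\cost(P,C)+\cost(P,C')\big).
\end{equation}
We reserve one coordinate in which all data points vanish.
It lets us \emph{pad} a center $c$, that is, raise $\|c\|^q$ to any larger value
while adding the same amount to all the numbers $\|x-c\|^q$.

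\subsection{The Term $k\eps^{-q}$}\label{sec:lb1}

Like the Euclidean instance of~\cite{CLSS22}, our first instance consists of standard basis vectors.

\begin{proposition}\label{prop:lb1}
$s^*_{q,z}(k,\eps)=\Omega(k\eps^{-q})$.
\end{proposition}

\begin{proof}
Let $M:=\lfloor(c_1/\eps)^q\rfloor$ for a small constant $c_1>0$, and let $\lambda:=M^{-1/q}$.
Let $P$ consist of $k$ copies of $\{e_1,\dots,e_M\}$, translated far apart along an extra coordinate.
For $S\subseteq P$, the set $C_S$ has one center in each copy.
Relative to that copy, this center is $\lambda$ times the sum of its points that belong to $S$, padded to have norm $1$.
Then
\[
  \dist(x,C_S)^q=2-\big(1+\lambda^q-(1-\lambda)^q\big)\one[x\in S],
\]
and the coefficient of the indicator lies in $[\lambda,2]$.
So when we pass from $C_\emptyset$ to $C_S$, the cost of every point in $S$ drops by the same amount $\Omega(\lambda)$,
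and the other costs do not change.
Both total costs are $O(kM)$.
Taking $S$ to be the set of missing points, \eqref{eq:two} gives $|S|\lesssim\eps\lambda^{-1}kM\le c_1kM$.
For small $c_1$, at most half of the $kM$ points are missing.
\end{proof}

\subsection{The Term $B_{q,z}$}\label{sec:lb2}

We borrow the outer structure of the second instance from~\cite{HLW24}.
It has about $t^z$ distant copies of one set.
All copies but one are served from distance $O(1)$, and the last is served from distance about $t$,
so that it accounts for a constant fraction of the cost.
A change of $1$ in a distance is then a relative change of about $1/t$.
When $t\approx1/\eps$, the coreset cannot ignore such changes.
To handle much smaller $t$, we replace each point by about $(\eps t)^{-2}$ codewords,
and use the centers to test how the weights correlate with parities.
A related use of the Fourier basis appears in the lower bound for subspace sketches~\cite{LWW21}.

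The codewords come from the standard construction of $4$-wise independent signs~\cite{ABI86},
and the estimate below is the fourth moment method~\cite{Ber97}.

\begin{lemma}\label{lem:code}
Let $M\ge2$ be a power of two and $D:=2\log_2M$.
There is $V\subset\{0,1\}^D$ with $|V|=M$, such that for all $\xi\in\RR^V$ and a uniformly random $\theta\in\{0,1\}^D$,
\[
  \EE_\theta\Big|\sum_{v\in V}\xi_v(-1)^{\langle v,\theta\rangle}\Big|\ge\frac{|\xi|}{\sqrt3}.
\]
\end{lemma}

\begin{proof}
Let $V:=\{(y,y^3):y\in\FF_M\}$, written in a basis over $\FF_2$.
For $y_1\ne y_2$, the values $y_1+y_2$ and $y_1^3+y_2^3$ determine $y_1y_2$, and hence the pair $\{y_1,y_2\}$.
So no four distinct elements of $V$ sum to zero modulo $2$.
The sum $Y$ in the statement thus satisfies $\EE Y^2=|\xi|^2$ and $\EE Y^4\le3|\xi|^4$.
H\"older's inequality gives $\EE|Y|\ge(\EE Y^2)^{3/2}(\EE Y^4)^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:lb2}
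If $k\ge2^{q+z+2}$, then $s^*_{q,z}(k,\eps)=\Omega\big(B_{q,z}(k,\eps)/\log^{2(q+z)}(1/\eps)\big)$.
\end{proposition}

\begin{proof}
For a small constant $c_2>0$, set
\[
  E:=\frac{c_2}{\eps\log_2^2(1/\eps)},\qquad t:=\min\big\{(k/4)^{1/(q+z)},\,E/2\big\}.
\]
Since $\eps$ is small, $t\ge2$.
Let $M$ be the largest power of two not exceeding $(E/t)^2$.
Take $V$ and $D$ from Lemma~\ref{lem:code}, and note that $D\le4\log_2(1/\eps)$. Put
\[
  \kappa:=\lfloor t^q\rfloor,\qquad K:=\lfloor k/4\rfloor,\qquad \gamma:=D^{-1/q},\qquad \Gamma:=t^q+1-(t-1)^q .
\]
Observe that $t^{q-1}\le\Gamma\le t^q$.

\emph{The instance.}
One copy consists of the $\kappa KM$ points
\[
  x_{jlv}:=\big(t\,e_j,\;e_l,\;\gamma v,\;\gamma(\one-v)\big),\qquad j\in[\kappa],\ l\in[K],\ v\in V,
\]
each satisfying $\|x_{jlv}\|^q=t^q+2$.
The set $P$ consists of $\lceil t^z\rceil$ copies, placed $100t$ apart along an extra coordinate.
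We fix one copy, call it \emph{active}, and show that at most half of its points are missing.

\emph{The centers.}
Let $\theta\in\{0,1\}^D$, $h\in\{0,\dots,D\}$ and $S\subseteq[\kappa]\times[K]$.
By continuity, there is $\lambda\in(0,1]$ with $t^q+\lambda^q-(t-\lambda)^q=\Gamma/D$.
The set $C(\theta,h,S)$ has the $\kappa$ centers $(te_j,0,0,0)$ in each inactive copy.
In the active copy it has two centers for each $l\in[K]$, namely
\begin{align*}
  c_l&:=\big(0,\;te_l,\;t\gamma\theta,\;0\big),
  &&\text{padded so that }\|c_l\|^q=4t^q,\\
  c_l'&:=\Big(\lambda\textstyle\sum_{j:(j,l)\in S}e_j,\;te_l,\;0,\;0\Big),
  &&\text{padded so that }\|c_l'\|^q=4t^q-h\Gamma/D .
\end{align*}
The padding is possible because both $q$-th powers are at most $2t^q$ beforehand.
The number of centers is at most $2K+t^z\kappa\le k$, and every point is served within its own copy.
An inactive point costs $O(1)$, independently of $(\theta,h,S)$, and an active point costs $O(t^z)$.
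Hence the total cost is $O(t^z\kappa KM)$.

For an active point $x=x_{jlv}$, comparing $\|x-c\|^q$ with $\|x\|^q+\|c\|^q$ coordinate by coordinate gives
\begin{align*}
  \|x-c_{l'}\|^q&=5t^q+2-\Gamma\,\one[l'=l]-\tfrac\Gamma D\langle v,\theta\rangle,\\
  \|x-c'_{l'}\|^q&=5t^q+2-\Gamma\,\one[l'=l]-\tfrac\Gamma D\big(h+\one[(j,l')\in S]\big),
\end{align*}
where the inner product is over the integers.
Both expressions are minimized at $l'=l$. The cost of $x$ is therefore
\[
  \varphi\Big(\max\big\{\langle v,\theta\rangle,\;h+\one[(j,l)\in S]\big\}\Big),
  \qquad\text{where }\varphi(i):=\big(5t^q+2-\Gamma-i\Gamma/D\big)^{z/q}.
\]
For $0\le i\le D+1$, the base of this power lies in $[2t^q,6t^q]$.
Consequently, $\varphi(h)-\varphi(h+1)\gtrsim t^{z-q}\Gamma/D\ge t^{z-1}/D$.

\emph{Testing the weights.}
When we pass from $C(\theta,h,\emptyset)$ to $C(\theta,h,S)$,
the cost of $x_{jlv}$ drops by $\varphi(h)-\varphi(h+1)$ if $(j,l)\in S$ and $\langle v,\theta\rangle\le h$.
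No other cost changes.
Writing $\xi_{jlv}:=\xi(x_{jlv})$, we obtain from~\eqref{eq:two} that
\[
  \Big|\sum_{(j,l)\in S}\sum_{v\in V}\xi_{jlv}\one[\langle v,\theta\rangle\le h]\Big|\lesssim\eps tD\cdot\kappa KM .
\]
Apply this with $S$ equal to the set of pairs whose inner sum is positive, and then with its complement.
This moves the absolute value inside the sum over $(j,l)$, which now ranges over all pairs.
On $\{0,\dots,D\}$, the function $i\mapsto(-1)^i$ is a linear combination of the $D+1$ functions $\one[i\le h]$,
with coefficients in $[-2,2]$. Hence, for every $\theta$,
\[
  \sum_{j,l}\Big|\sum_{v\in V}\xi_{jlv}(-1)^{\langle v,\theta\rangle}\Big|\lesssim\eps tD^2\cdot\kappa KM .
\]
Let $\mu_{jl}\le M$ be the number of missing points among $\{x_{jlv}:v\in V\}$.
The vector $(\xi_{jlv})_{v\in V}$ has Euclidean length at least $\sqrt{\mu_{jl}}\ge\mu_{jl}/\sqrt M$.
Averaging over $\theta$ and using Lemma~\ref{lem:code},
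\[
  \sum_{j,l}\mu_{jl}\lesssim\eps tD^2\sqrt M\cdot\kappa KM\le16c_2\cdot\kappa KM .
\]
For small $c_2$, at most half of the active points are missing.

The same argument applies to every copy, so the coreset has size at least
\[
  \tfrac12t^z\kappa KM\gtrsim k\,t^{q+z-2}E^2\gtrsim\min\big\{kE^{q+z},\;k^{2-2/(q+z)}E^2\big\},
\]
which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Combine Propositions~\ref{prop:lb1} and~\ref{prop:lb2}.
When $k<2^{q+z+2}$ we have $B_{q,z}=O(\eps^{-2})$, so Proposition~\ref{prop:lb1} alone is enough.
\end{proof}

\section{Future Directions}

\subparagraph*{Larger Exponents.}
For $z>p$ and $p\ne2$, a case that includes $k$-means in $\ell_1$,
Theorem~\ref{thm:upper} has an extra factor $\eps^{p-z}$ in its first term.
Our bounds still match when $k\ge\eps^{-q-z}$, but we have not determined the optimal size for all smaller $k$.
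We have also made no attempt to optimize the logarithmic factors or the dependence on $p$.

\subparagraph*{More General Summaries.}
Theorem~\ref{thm:lower} concerns weighted subsets of the input.
It would be interesting to extend it to coresets that may use new points, or to arbitrary data structures.

\subparagraph*{Other Norms.}
Lemma~\ref{lem:mazur} is the only place where the upper bound uses the geometry of $\ell_p$,
and for $p>2$ its proof works one coordinate at a time.
A natural next case is that of the Schatten classes,
which have a Mazur map but lack this coordinate structure.

\end{document}
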